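# Almost-Linear Time Approximation of All-Pairs Minimum Cuts in Balanced Directed Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A directed graph is *$\beta$-balanced* if the capacities of every cut in its two directions differ by a factor of at most $\beta$. For $\beta=1$, a Gomory–Hu tree represents the minimum cuts of all pairs of vertices, and it can be built in almost-linear time. We obtain an approximate counterpart for every constant $\beta$.

For all constants $\beta\ge1$ and $\epsilon>0$, our randomized algorithm preprocesses an $n$-vertex $m$-edge $\beta$-balanced graph with polynomially bounded capacities in time $m^{1+o(1)}$. The resulting data structure has size $n^{1+o(1)}$. It returns a $(1+\epsilon)$-approximation of the minimum $s$-$t$ cut value of any pair in time $n^{o(1)}$. This gives running times of $m^{1+o(1)}$ for approximate Single-Source Max-Flow and $n^{2+o(1)}$ for approximate All-Pairs Max-Flow. Both are almost optimal, and they improve on the bounds $n^{2+o(1)}$ and $n^{3+o(1)}$ given by sparsification.

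Approximation is necessary: for every fixed $\beta>1$, the exact single-source problem requires time $n^{2-o(1)}$ on sparse graphs under the Strong Exponential Time Hypothesis. Our main tool is an approximate isolating cuts lemma for balanced graphs, in which the cuts have small overlap instead of being disjoint.

## 1 Introduction

A single maximum flow can now be computed in almost-linear time [BCK+23], and it is natural to ask when the flow values of many pairs can be computed as quickly. Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges, and positive integral capacities bounded by $\mathrm{poly}(n)$. Let $c^+(X)$ and $c^-(X)$ be the total capacity of the edges leaving and entering a set $X\subseteq V$. The maximum $s$-$t$ flow value is
$$\lambda_G(s,t)=\min\{c^+(X): s\in X,\ t\notin X\}.$$
The *Single-Source Max-Flow* problem asks for these values for one source $s$ and all sinks $t$. The *All-Pairs Max-Flow* problem asks for all of them. A *minimum cut oracle* is a data structure that reports them on demand.

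In undirected graphs, all three tasks are solved by the Gomory–Hu tree [GH61], which can be built in time $m^{1+o(1)}$ [ALPS23]. Directed graphs have no such trees [Ben95]. Łącki et al. [LNSW12] solved the single-source problem in near-linear time on planar directed graphs, and conjectured that one flow per pair can be beaten in general. However, under the Strong Exponential Time Hypothesis (SETH), the exact single-source and all-pairs problems require time $n^{2-o(1)}$ and $n^{3-o(1)}$ on sparse directed graphs [AVY15, KT18]. Faster algebraic algorithms are known for unit capacities [CLL13]. The *smallest* of the values $\lambda_G(s,t)$ can now be found in almost-linear time, approximately [Mos25, Qua25] and exactly [FLSW26], but these algorithms do not give the values of prescribed pairs. Finally, an oracle with any finite approximation factor encodes reachability, so on general directed graphs it needs $\Omega(n^2)$ bits.

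The standard way to interpolate between the two settings is due to Ene et al. [EMPS16]. A strongly connected graph is *$\beta$-balanced* if $c^-(X)\le\beta\, c^+(X)$ for all $X$. The case $\beta=1$ consists of the Eulerian graphs, whose cut functions are those of undirected graphs. Several undirected tools extend to balanced graphs, including oblivious routing and fast approximate flows [EMPS16], as well as cut sparsifiers and sketches [IT18, CCPS21]. To our knowledge, no such extension was known for all-pairs minimum cuts. Ignoring directions loses a factor of $\beta$. For a $(1+\epsilon)$-approximation, even with $\beta=2$, the best available method was to sparsify the graph and then compute one flow per pair.

In this paper, we solve the $(1+\epsilon)$-approximate versions of all three tasks in almost-optimal time, for all constants $\beta$ and $\epsilon$. Table 1 compares the bounds. The dependence on $\beta$ and $1/\epsilon$ is exponential, and we do not know whether it can be made polynomial.

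| Problem | Previous bound | This paper |
|---|---|---|
| Single source | $n^{2+o(1)}$ | $m^{1+o(1)}$ |
| All pairs | $n^{3+o(1)}$ | $n^{2+o(1)}$ |
| Oracle (preprocessing; query) | $\tilde O(m)$; $n^{1+o(1)}$, or $n^{3+o(1)}$; $O(1)$ | $m^{1+o(1)}$; $n^{o(1)}$ |

*Table 1: Randomized running times for $(1+\epsilon)$-approximation in capacitated $\beta$-balanced graphs, for constants $\beta$ and $\epsilon$. The previous bounds combine the sparsifiers of [IT18, CCPS21] with one flow computation per pair.*

### 1.1 Our Results

Our main result is the following oracle.

**Theorem 1.1.** *There is a randomized algorithm that, given a $\beta$-balanced graph $G$, the parameter $\beta$, and $\epsilon\in(0,1)$, builds a data structure of size $n\Phi$ in time $m^{1+o(1)}\Phi$, where*
$$\Phi=2^{O((\beta/\epsilon^2)^4\log^{7/8}n)}.$$
*Given distinct vertices $s,t$, the data structure returns a number in time $\Phi$. With high probability, this number lies in $[\lambda_G(s,t),(1+\epsilon)\lambda_G(s,t)]$ for all pairs simultaneously.*

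For a single source, the running time stays almost linear over a wider range of parameters.

**Theorem 1.2.** *Suppose that $\beta/\epsilon^2=o(\log n)$. There is a randomized algorithm that, given a $\beta$-balanced graph $G$ and a vertex $s$, with high probability computes $(1+\epsilon)$-approximations of $\lambda_G(s,t)$ for all $t\neq s$. Its running time is $m^{1+o(1)}$.*

Neither theorem can be made exact, however close the graph is to being Eulerian.

**Theorem 1.3.** *Assume SETH, and fix $\beta>1$ and $\eta>0$. No algorithm solves Single-Source Max-Flow exactly on $\beta$-balanced graphs in time $O(m^{2-\eta})$.*

Balance is not preserved when edges are deleted. We therefore work with a local version of it.

**Definition 1.4 ($\kappa$-network).** A *$\kappa$-network* is a connected undirected multigraph in which each edge $e=uv$ has a weight $w_e>0$ and two capacities $c_e(u,v),c_e(v,u)\in[w_e/\kappa,w_e]$. We write $f(X)$ for the total capacity from $X$ to its complement, and $\lambda(s,t)=\min\{f(X):s\in X,\ t\notin X\}$.

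The *overlap* of a family of sets is the largest number of its members that share a vertex. We prove three theorems about $\kappa$-networks with $m$ edges and at most $n$ vertices.

**Theorem 1.5 (Isolating cuts).** *There is a deterministic algorithm whose input is a $\kappa$-network, a sink $o$, a set $T$ of terminals with $o\notin T$, and $\delta\in(0,1)$. Let*
$$\mu(s)=\min\{f(X):X\cap(T\cup\{o\})=\{s\}\}.$$
*For every $s\in T$, the algorithm outputs a set $C_s$ with $C_s\cap(T\cup\{o\})=\{s\}$ and $f(C_s)\le(1+\delta)\mu(s)$. These sets have overlap $2^{O(\kappa/\delta)}\log n$. The running time is $2^{O(\kappa/\delta)}mn^{o(1)}$.*

**Theorem 1.6 (Cut covers).** *There is a randomized algorithm whose input is a $\kappa$-network, a sink $o$, a set $U$ of terminals with $o\notin U$, and $\delta\in(0,1)$. It outputs a family of sets $C$ avoiding $o$, each with a center $z_C\in C\cap U$. With high probability:*

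- **C1.** *every $s\in U$ lies in a set $C$ with $f(C)\le(1+\delta)\lambda(s,o)$;*
- **C2.** *every set $C$ satisfies $f(C)\le(1+\delta)\lambda(z_C,o)$;*
- **C3.** *$f(C)\le f(Y)$ whenever $z_C\in Y\subseteq C$; and*
- **C4.** *the overlap is at most $\Gamma=2^{O(x+x^{1/3}\log^{2/3}n)}$, where $x=\kappa/\delta$.*

*The running time is $\Gamma mn^{o(1)}$.*

**Theorem 1.7 (Oracle for networks).** *The conclusion of Theorem 1.1 holds for the values $\lambda(s,t)$ of any $\kappa$-network, with $\Phi=2^{O((\kappa/\epsilon)^4\log^{7/8}n)}$.*

**Deriving Theorems 1.1 and 1.2.** Let $\kappa=\lceil3\beta/\epsilon\rceil$. Replace each directed edge of capacity $c$ by an edge of weight $c$, forward capacity $c$, and backward capacity $c/\kappa$. The result is a $\kappa$-network with
$$c^+(X)\le f(X)=c^+(X)+c^-(X)/\kappa\le(1+\epsilon/3)\,c^+(X).$$
Theorem 1.7 with precision $\epsilon/3$ now gives Theorem 1.1. For Theorem 1.2, first reverse all edges. Then apply Theorem 1.6 with $o=s$, $U=V\setminus\{s\}$ and $\delta=\epsilon/3$, and report for each $t$ the smallest value $f(C)$ with $t\in C$. ∎

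This derivation uses only the balance of the cut being approximated. On an arbitrary weakly connected directed graph, the oracle never underestimates, and it is accurate for every pair that has a minimum cut $X$ with $c^-(X)\le\beta c^+(X)$.

### 1.2 Technical Overview

#### 1.2.1 Isolating Cuts and Cut Covers

The undirected isolating cuts lemma [LP20, AKT21] is fast because minimal isolating cuts are disjoint. In a directed graph they may all share a large region. However, an averaging argument shows that the set of heavily shared vertices can be chosen to have a light undirected boundary.

We halve batches of terminals repeatedly, and confine each batch to one side of a minimum cut. This recursion, and the uncrossing that justifies it, are used for directed global minimum cut in [CMT26, Mos25, Qua25]. Our cuts may have arbitrary volume, so we control the size of the subproblems differently: we delete the boundary of the heavily shared set. Deletions can only decrease cut values, so the recursion ends with a lower bound for every terminal. A second averaging argument produces cuts of the original network that nearly match these bounds in total. The bounds also tell us which terminals are finished, and we repeat on the others.

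To obtain a cover, we apply this procedure to random sets of uncovered terminals, as Li and Panigrahi [LP21] do in undirected graphs. An approximate cut may contain far fewer terminals than an exact one. We handle this by a pigeonhole argument over nearby thresholds.

#### 1.2.2 From Cut Covers to All Pairs

Fix the scale of the answer. We sample a few *pivots*, list the ways in which a cheap cut can split them, and compute a minimum *base cut* for each way. The optimal $s$-$t$ cut is obtained from one base cut by adding a set around $s$ and removing a set around $t$. Cut covers confine these changes to precomputed pieces with few terminals. If the two pieces barely touch, their costs add. Otherwise we recurse on their union.

The difficulty is that every base cut creates its own subproblems. We divide them into two kinds. In a *loose* subproblem, a noticeable part of the cut becomes fixed for good. For constant $\beta$ and $\epsilon$, this happens only a constant number of times along a branch of the recursion. In a *tight* subproblem, nearly all of the remaining cut touches the pieces. We prove that a terminal belongs to tight subproblems of very few base cuts.

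That proof needs each piece to be well connected internally, which we arrange by adding a small penalty to the cut function. A penalty on volume is used in [Mos25] to control the size of a minimizer. Ours is on the undirected boundary.

### 1.3 Organization

Section 2 contains preliminaries. Sections 3, 4 and 5 prove Theorems 1.5, 1.6 and 1.7, respectively. Theorem 1.3 is proved in Appendix A.

## 2 Preliminaries

Logarithms are base 2. Throughout, $n$ is the number of vertices of the original input, even when a subroutine runs on a smaller network. "With high probability" means with probability $1-n^{-c}$, for any desired constant $c$. Weights and capacities are at most $\mathrm{poly}(n)$ and have a common denominator of size $\mathrm{poly}(n)$. We assume that $\kappa$, $1/\delta$ and $1/\epsilon$ are at most $\mathrm{poly}(n)$, since otherwise one flow per terminal or per pair meets our bounds.

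**Basic Notation.** Let $\partial X$ be the set of edges with exactly one endpoint in $X$, and let $g(X)$ be its total weight. For disjoint sets $X,Y$, let $w(X,Y)$ be the weight of the edges between them. Let $\mathrm{vol}(X)$ be the sum of the unweighted degrees in $X$. We write $\triangle$ for symmetric difference. In a $\kappa$-network,
$$f(X)\le g(X)\le\kappa f(X).$$
The union, intersection, difference and symmetric difference of $X$ and $Y$ each have $g$-value at most $g(X)+g(Y)$.

### 2.1 Inequalities for Cuts

The function $f$ is nonnegative and submodular: $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$. It also satisfies
$$f(X\setminus W)\le f(X)+w(X\setminus W,X\cap W).\tag{1}$$

**Lemma 2.1.** *For every set $B$ and all disjoint sets $Y,Y'$,*
$$\bigl|f(B\triangle Y)+f(B\triangle Y')-f(B)-f(B\triangle(Y\cup Y'))\bigr|\le2w(Y,Y').$$

*Proof.* The contributions of an edge cancel unless it has one endpoint in $Y$ and one in $Y'$. Such an edge is cut once in each direction among the four sets, so it contributes at most $2w_e$ in absolute value. ∎

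### 2.2 Fast Algorithms for Flows and Gomory–Hu Trees

**Lemma 2.2 ([BCK+23]).** *A maximum flow and a minimum $s$-$t$ cut in an $m$-edge directed graph with integral capacities bounded by $\mathrm{poly}(n)$ can be computed deterministically in time $m^{1+o(1)}\mathrm{polylog}(n)$.*

By contraction, we can minimize $f$ over all sets that are prescribed outside a set $D$ in time $\mathrm{vol}(D)n^{o(1)}$.

**Lemma 2.3 ([GH61, ALPS23]).** *Given a connected undirected graph with polynomially bounded integral weights, one can compute in time $m^{1+o(1)}$, with high probability, a weighted tree on its vertices with the following properties. The weight of a tree edge is $g(X)$, where $X$ is either side of that edge. The minimum of $g$ over sets separating $s$ from $t$ is the smallest weight on the $s$-$t$ tree path.*

### 2.3 Reducing Overlap

The next lemma is the coarea formula with a logarithmic cutoff, an averaging argument in the style of region growing [LR99].

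**Lemma 2.4.** *Let $S_1,\dots,S_q$ be vertex sets in a weighted graph, and let $W_j$ be the set of vertices lying in more than $j$ of them. Then*
$$\sum_{j=0}^{\infty}g(W_j)=\int_0^\infty g(W_j)\,dj\le\sum_ig(S_i).\tag{2}$$
*Moreover, for all $a,x>0$ there is a real $j\in[a,ae^x]$ with*
$$\sum_iw(S_i\setminus W_j,S_i\cap W_j)\le j\,g(W_j)\le\frac1x\sum_ig(S_i).\tag{3}$$
*Such a $j$ can be found in time near-linear in $\sum_i\mathrm{vol}(S_i)$.*

*Proof.* Let $\omega(v)$ count the sets containing $v$. The sum and the integral in (2) both equal $\sum_{e=uv}w_e|\omega(u)-\omega(v)|$, which is at most $\sum_i g(S_i)$.

Choose $j$ with density $1/(xj)$ on $[a,ae^x]$. By (2), the expectation of $j\,g(W_j)$ is at most $\frac1x\sum_ig(S_i)$. The minimum of $j\,g(W_j)$ on this interval is attained at $a$ or at an integer at most $q$, so one sweep finds it. For the first inequality in (3), every edge of $\partial W_j$ has an endpoint that lies in at most $j$ sets. ∎

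### 2.4 Counting Cuts

Call a set $U$ *linked* if $g(X)\ge1$ for every set $X$ that contains some but not all of $U$. We need a weak terminal version of the cut-counting bound of Karger and Stein [KS96].

**Lemma 2.5.** *Let $R$ be a subset of a linked set, and let $\alpha\ge1$. The sets $X$ with $g(X)\le\alpha$ have at most $(|R|+1)^{O(\alpha^2)}$ distinct intersections with $R$.*

*Proof.* Suppose that these sets shatter $d\ge2$ vertices of $R$. Then some $k=\lceil\log d\rceil$ of them separate the $d$ vertices pairwise. The cells of their Venn diagram have total $g$-value at most $2k\alpha$, and $d$ of the cells have $g$-value at least 1. Hence $d\le2\alpha\lceil\log d\rceil$, and so $d=O(\alpha^2)$. The Sauer–Shelah lemma [Sau72] gives the bound. ∎

## 3 Algorithm for Isolating Cuts: Proof of Theorem 1.5

The algorithm works in rounds. A round starts with the set $T'\subseteq T$ of unfinished terminals. Let $\Lambda=\sum_{s\in T'}\mu(s)$ and $x=8\kappa/\delta$. The algorithm does not need to know $\Lambda$.

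**Claim 3.1.** *In time $2^{O(\kappa/\delta)}mn^{o(1)}$, we can compute for every $s\in T'$ a number $\ell_s\le\mu(s)$ and a set $C_s$ with $C_s\cap(T\cup\{o\})=\{s\}$. These sets have overlap at most $e^x$, and*
$$\sum_{s\in T'}\bigl(f(C_s)-\ell_s\bigr)\le\delta\Lambda/4.$$

We first complete the proof of the theorem. If $f(C_s)\le(1+\delta)\ell_s$, we output $C_s$ and declare $s$ finished. Every term of the sum is nonnegative, because $f(C_s)\ge\mu(s)\ge\ell_s$. The term of an unfinished terminal exceeds $\frac{\delta}{1+\delta}f(C_s)\ge\delta\mu(s)/2$. So the value of $\Lambda$ at least halves in each round, and $O(\log n)$ rounds suffice. The bounds on overlap and time follow.

### 3.1 Execution of a Single Round: Proof of Claim 3.1

Let $z=\lceil\log n\rceil$ and $J=\lceil16z\kappa e^x/\delta\rceil$.

**Batches and Invariants.** The only level-0 *batch* is $T'$. Each batch is split as evenly as possible into two batches of the next level, except that a singleton is its own only child. All level-$z$ batches are singletons.

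We maintain a set $F$ of deleted edges, initially empty. Let $f_F$ and $g_F$ denote $f$ and $g$ after deleting $F$, and note that $g_F\le\kappa f_F$. Every batch $B$ of the current level has a region $V_B$, such that:

- **I1.** $V_B\cap(T\cup\{o\})=B$;
- **I2.** every $s\in B$ has a set $X_s\subseteq V_B$ with $X_s\cap T=\{s\}$ and $f_F(X_s)\le\mu(s)$; and
- **I3.** the regions have overlap at most $J$.

These hold at level 0 with $V_{T'}=V\setminus(\{o\}\cup(T\setminus T'))$.

**Passing to the Next Level.** For every new batch $B$ with parent $B'$, compute a set $A_B$ that minimizes $f_F$ subject to
$$B\subseteq A_B\subseteq V_{B'}\setminus(B'\setminus B).$$
The set $\bigcup_{s\in B}X_s$ is feasible, so $f_F(A_B)\le\sum_{s\in B}\mu(s)$. For $s\in B$, the set $X_s\cup A_B$ is also feasible. Submodularity then gives $f_F(X_s\cap A_B)\le f_F(X_s)$.

We have $\sum_Bg_F(A_B)\le\kappa\Lambda$. By (2), applied to the sets $A_B$, some $j\in\{1,\dots,J\}$ has $g_F(W_j)\le\kappa\Lambda/J$. We take the best such $j$, add $\partial W_j$ to $F$, and set $V_B=A_B\setminus W_j$.

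A terminal lies in at most one set $A_B$, so $W_j$ contains no terminal. This gives I1, and I3 is immediate. No remaining edge crosses $W_j$, so by (1), removing $W_j$ from a set does not increase its new $f_F$-value. Thus $(X_s\cap A_B)\setminus W_j$ witnesses I2. For the same reason, $f_F(V_B)\le\sum_{s\in B}\mu(s)$.

**Termination.** After level $z$, the weight of $F$ is at most $z\kappa\Lambda/J$. Set $\ell_s=f_F(V_{\{s\}})$, which is at most $\mu(s)$.

Apply (3) to the sets $V_{\{s\}}$ in the network without $F$, using $a=1$. Let $W$ be the resulting set, and let $C_s=V_{\{s\}}\setminus W$. Again $W$ contains no terminal, and the sets $C_s$ have overlap at most $e^x$. By (1) and (3),
$$\sum_s\bigl(f_F(C_s)-\ell_s\bigr)\le\kappa\Lambda/x=\delta\Lambda/8.$$
An edge of $F$ touches at most $2e^x$ of the sets $C_s$. Restoring $F$ therefore adds at most $2e^xz\kappa\Lambda/J\le\delta\Lambda/8$ to this sum, which proves the required inequality.

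**Running Time Analysis.** By I3, the minimum cut instances of one level have $O(Jm)$ edges in total. There are $z$ levels, so the claim follows from Lemma 2.2. ∎

## 4 Algorithm for Cut Covers: Proof of Theorem 1.6

Recall that $x=\kappa/\delta$. Set
$$\ell=\lceil(\log n/x)^{1/3}\rceil,\qquad K=n^{1/\ell},\qquad\delta'=\frac{\delta}{2(\ell^2+1)}.$$
Let $J=2^{O(\kappa/\delta')}\log n$ be the overlap bound of Theorem 1.5 for precision $\delta'$. Let $\theta_0$ be half the smallest capacity, and let $\theta_k=(1+\delta')^k\theta_0$.

**Main Loop of the Algorithm.** A terminal is *covered* once it lies in an output set. We run stages $k=1,2,\dots$, ending with the first stage in which $\theta_k$ exceeds the total capacity. Stage $k$ consists of $\Theta(\ell^2K^2J\log^3n)$ rounds, each of which does the following.

1. Choose $p$ uniformly from $\{2^{-1},\dots,2^{-\lceil\log n\rceil-1}\}$. Put each uncovered terminal in $T$ independently with probability $p$.
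2. Apply Theorem 1.5 to $T$ with precision $\delta'$.
3. Replace each $C_s$ by a set that minimizes $f$ among the subsets of $C_s$ containing $s$.
4. Output every $C_s$ with $f(C_s)\le\theta_{k+\ell^2}$, with center $s$.

**Claim 4.1.** *With high probability, every terminal $s$ with $\lambda(s,o)\le\theta_k$ is covered by the end of stage $k$.*

*Proof.* Consider the start of a round. For $0\le j\le\ell^2$, let $N_j$ be the number of uncovered terminals with $\lambda(s,o)\le\theta_{k+j}$. Suppose that $N_0\ge1$. Since $1\le N_0\le\dots\le N_{\ell^2}\le n$, some $j\in\{0,\ell,\dots,\ell^2-\ell\}$ satisfies $N_{j+\ell}\le KN_j$.

Fix a terminal $s$ counted by $N_j$. For $i\ge j$, let $\nu_i$ be the least number of uncovered terminals in a set $X$ with $s\in X$, $o\notin X$ and $f(X)\le\theta_{k+i}$. These numbers lie in $[1,n]$ and do not increase with $i$. So some $i\in\{j,\dots,j+\ell-1\}$ satisfies $\nu_{i+1}\ge\nu_i/K$. Let $X$ attain $\nu_i$.

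With probability $\Omega(1/\log n)$, we have $1/(4\nu_i)<p\le1/(2\nu_i)$. In that case, $X\cap T=\{s\}$ with probability at least $1/(8\nu_i)$. When this happens, $f(C_s)\le\theta_{k+i+1}$, so $C_s$ is output. It then contains at least $\nu_{i+1}\ge\nu_i/K$ previously uncovered terminals, and all of them are counted by $N_{j+\ell}$.

Sum over $s$ and divide by the overlap $J$. The expected decrease of $N_{j+\ell}$ in this round is
$$\Omega\Bigl(\frac{N_j}{KJ\log n}\Bigr)=\Omega\Bigl(\frac{N_{j+\ell}}{K^2J\log n}\Bigr).$$
The potential $\sum_{j=0}^{\ell^2}\ln(1+N_j)$ is nonnegative, never increases, and is $O(\ell^2\log n)$. While $N_0\ge1$, its expected decrease per round is $\Omega(1/(K^2J\log n))$. From any state, we therefore reach $N_0=0$ within $O(\ell^2K^2J\log^2n)$ rounds in expectation. Markov's inequality, applied to $\Theta(\log n)$ consecutive blocks of rounds, proves the claim. ∎

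**Correctness Analysis.** By Claim 4.1 and the choice of $\theta_0$, a terminal $s$ that is uncovered at the start of stage $k$ has $\lambda(s,o)>\theta_{k-1}$. Every set output in this stage has value at most
$$(1+\delta')^{\ell^2+1}\theta_{k-1}\le(1+\delta)\lambda(s,o).$$
This applies to the center of the set and to every terminal it newly covers. All terminals are eventually covered, so C1 and C2 hold. Step 3 ensures C3.

**Running Time Analysis.** There are $O(\log n/\delta')$ stages. Each round adds at most $J$ to the overlap and takes time $2^{O(\kappa/\delta')}mn^{o(1)}$. So C4 and the time bound hold with
$$\log\Gamma=O(x\ell^2+\log K+\log\log n)=O(x+x^{1/3}\log^{2/3}n).\qquad∎$$

## 5 From Cut Covers to All Pairs: Proof of Theorem 1.7

The main step is an oracle with additive error for a linked set of terminals.

**Lemma 5.1.** *Consider a $\kappa$-network, a nonempty linked set $U$, a set $V_0\supseteq U$, and an integer $\tau\ge1$. Let $\alpha=\kappa\tau$. For some $\Phi=2^{O(\alpha^4\log^{7/8}n)}$, we can build in time $\Phi\,\mathrm{vol}(V_0)n^{o(1)}$ a data structure of size $\Phi|U|$ and query time $\Phi$. With high probability, for all distinct $s,t\in U$, its answer is:*

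- *at least $\lambda(s,t)$; and*
- *at most $f(X)+1$, for every $X\subseteq V_0$ with $s\in X$, $t\notin X$ and $f(X)\le\tau-1$.*

**Completing the proof of Theorem 1.7.** Compute the tree of Lemma 2.3 for the weights $w$. For a power of two $u$, call the components formed by the tree edges of weight at least $u$ *classes*. After all weights and capacities are divided by $u$, every class is linked.

Contract the classes and root the resulting tree. The *heavy child* of a node is a child with the largest subtree [ST83]. For a class $U$, let $V_U$ be the union of the classes in its subtree, excluding the subtree of its heavy child. At most two tree edges leave $V_U$, and both have weight less than $u$. Hence $g(V_U)\le2u$. A root-to-leaf path enters at most $\log n$ non-heavy children, so the sets $V_U$ have overlap at most $1+\log n$.

Apply Lemma 5.1 to every class $U$ in the scaled network, with $V_0=V_U$ and $\tau=\lceil6/\epsilon\rceil+3$. Do this for each of the $O(\log n)$ values of $u$ that can arise in the next paragraph. To answer a query, take the smallest rescaled answer among the scales at which $s$ and $t$ share a class. The time and space bounds follow, and the answer is at least $\lambda=\lambda(s,t)$.

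For the upper bound, consider the scale with $\epsilon\lambda/6<u\le\epsilon\lambda/3$. Since $g\ge f$ and $g$ is symmetric, every set separating $s$ from $t$ has $g$-value at least $\lambda\ge u$. So $s$ and $t$ share a class $U$. If $X$ is a minimum $s$-$t$ cut, then
$$f(X\cap V_U)\le\lambda+2u\le(\tau-1)u.$$
The answer is therefore at most $\lambda+3u\le(1+\epsilon)\lambda$. ∎

The rest of this section proves Lemma 5.1. We call the vertices of $U$ *terminals*. We may round $\kappa$ up to an integer. We may also assume $\alpha^4\le\log^{1/8}n$, since otherwise one flow per pair is fast enough. Set
$$L=\lceil\log^{1/8}n\rceil,\qquad K=n^{1/L},\qquad\delta=\frac1{12L},\qquad\gamma=\frac{\delta}{2\alpha}.$$
The construction makes polynomially many randomized calls, and we condition on all of them succeeding.

### 5.1 Constructing the Data Structure

A *box* is a pair $(A,D)$ of disjoint vertex sets. Its *cuts* are the sets $A\cup Y$ with $Y\subseteq D$, and the vertices of $D$ are *free*. Its *fixed cost* $\varphi(A,D)$ is the capacity from $A$ to $V\setminus(A\cup D)$.

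We represent a box by its fixed cost, the edges incident to $D$, and the side on which each non-free endpoint of these edges lies. This takes space $O(\mathrm{vol}(D))$.

We build a tree of boxes with root $(\emptyset,V_0)$. Every box will have a free terminal. A box $(A,D)$ is processed in five steps.

**Step 1: Pivots.** Let $r=\Theta(\alpha^2K\log n)$. Choose a uniformly random set $R$ of $r$ free terminals, or take all of them if there are at most $r$. With high probability,
$$|Y\cap U|\le|D\cap U|/K\quad\text{for all }Y\subseteq D\setminus R\text{ with }g(Y)\le8\alpha.\tag{4}$$
Indeed, by Lemma 2.5 there are $n^{O(\alpha^2)}$ possible sets $Y\cap U$. One that is too large is missed by $R$ with probability at most $e^{-r/K}$.

**Step 2: Base Cuts.** For $\sigma\subseteq R$, let $B_\sigma$ minimize $f$ among the cuts of the box whose intersection with $R$ is $\sigma$. Call $\sigma$ a *pattern* if $f(B_\sigma)\le\tau$. In that case $g(B_\sigma)\le\alpha$, so there are at most $\Pi=(r+1)^{O(\alpha^2)}$ patterns.

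To list them, decide the pivots one at a time, and abandon a partial decision when its minimum cut exceeds $\tau$. Every surviving partial decision extends to a pattern, so this takes $O(r\Pi)$ flow computations.

**Step 3: Pieces.** Do the following for every pattern $\sigma$, writing $B=B_\sigma$. For $Y\subseteq D\setminus R$, define
$$\rho(Y)=f(B\triangle Y)-f(B),\qquad h(Y)=\rho(Y)+\gamma g(Y).$$
The choice of $B$ gives $\rho(Y)\ge0$. Let $Z^+=(D\setminus R)\setminus B$ and $Z^-=(D\setminus R)\cap B$.

**Observation 5.2.** *For each $Z\in\{Z^+,Z^-\}$, there is a $(3/\gamma)$-network on $Z\cup\{o\}$, with at most $\mathrm{vol}(Z)$ edges, whose cut function equals $h$ on the subsets of $Z$.*

*Proof.* Take a maximum flow in the contracted instance that defines $B$. Let $c'_e(u,v)\in[0,2w_e]$ be the residual capacities. Then $\rho(Y)$ is the residual capacity leaving $B\triangle Y$, and no residual capacity leaves $B$. For $Y\subseteq Z^+$, it follows that $\rho(Y)$ is the residual capacity from $Y$ to $V\setminus(B\cup Y)$. For $Y\subseteq Z^-$, it is the residual capacity from $B\setminus Y$ to $Y$.

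For $Z^+$, give an edge $uv$ inside $Z^+$ capacity $c'_e(u,v)+\gamma w_e$ from $u$ to $v$. Replace an edge $uv$ with $u\in Z^+$ and $v\notin Z^+$ by an edge $uo$. Both its capacities are $\gamma w_e$, plus $c'_e(u,v)$ if $v\notin B$. For $Z^-$, do the same with the residual capacities reversed and with the condition $v\in B$.

All capacities lie in $[\gamma w_e,3w_e]$, so we give each edge weight $3w_e$. The network is connected because the original one is connected and $Z\ne V$. ∎

Apply Theorem 1.6 to both networks, with terminals $U\cap Z$ and precision $\delta/(2\tau)$. The output sets $C$ with $h(C)\le2\tau$ are the *pieces* of $\sigma$. The parameter $x$ of that theorem is $O(\alpha^2L^2)$, so the pieces of $\sigma$ have overlap at most
$$\Gamma=2^{O(\alpha^2\log^{3/4}n)}.$$

**Claim 5.3.** *Let $Z\in\{Z^+,Z^-\}$.*

- **P1.** *If $Y\subseteq Z$ and $h(Y)\le\tau+\delta$, then every terminal of $Y$ lies in a piece.*
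- **P2.** *If $C$ is a piece and $C\subseteq Y\subseteq Z$, then $h(C)\le h(Y)+\delta$.*
- **P3.** *Every piece $C$ has $g(C)\le4\alpha$.*
- **P4.** *If $C$ is a piece and $Y\subseteq C\setminus\{z_C\}$, then $g(Y)\le(4/\gamma)\,w(Y,C\setminus Y)$.*

*Proof.* P1 follows from C1, because $(1+\frac\delta{2\tau})(\tau+\delta)\le2\tau$. For P2, Property C2 gives $h(Y)\ge(1-\frac\delta{2\tau})h(C)\ge h(C)-\delta$. For P3, we have $f(B\triangle C)\le3\tau$, and so $g(C)\le g(B)+g(B\triangle C)\le4\alpha$.

For P4, let $y=w(Y,C\setminus Y)$. Lemma 2.1 and $\rho(Y)\ge0$ give $\rho(C)\ge\rho(C\setminus Y)-2y$. Also, $g(C)=g(C\setminus Y)+g(Y)-2y$. By C3,
$$0\ge h(C)-h(C\setminus Y)\ge\gamma g(Y)-4y.\qquad∎$$

**Step 4: Candidates.** The *candidates* of $\sigma$ are its pieces, together with the unions $C\cup C'$ of pieces $C\subseteq Z^+$ and $C'\subseteq Z^-$ with $w(C,C')>\delta$. All edges between such pieces lie in $\partial B_\sigma$, and each edge is counted for at most $\Gamma^2$ pairs. So there are at most $\Gamma^2\alpha/\delta$ unions, and the candidates of one pattern have overlap at most $\Gamma_1=\Gamma+\Gamma^2\alpha/\delta$.

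A candidate $S$ of $\sigma$ is *tight* if
$$\varphi(B_\sigma\setminus S,S)<\varphi(A,D)+\frac1{16\kappa},$$
and *loose* otherwise. The next claim is the main structural fact behind the oracle. Its proof is deferred to Section 5.4.

**Claim 5.4.** *For every terminal $z$, at most $2^{O(\alpha^4L^2)}$ patterns have a tight candidate containing $z$.*

**Step 5: Trimming.** Consider the tight candidates of all patterns together. Let $M$ be the largest number of them that share a terminal. By Claim 5.4, $M\le2^{O(\alpha^4L^2)}\Gamma_1$.

Apply (3) to the tight candidates not yet trimmed, with $a=M$ and $x=16\alpha/\delta$. The resulting set $W$ contains no terminal. Every candidate has $g(S)\le8\alpha$, so at least half of these candidates satisfy $w(S\setminus W,S\cap W)\le\delta$. Trim those to $\tilde S=S\setminus W$, and repeat on the others. After $O(\log n)$ repetitions all are trimmed, and the trimmed sets have overlap $O(Me^{16\alpha/\delta}\log n)$. For a loose candidate, let $\tilde S=S$.

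Every candidate $S$ of every pattern $\sigma$ gives a child box $(B_\sigma\setminus\tilde S,\tilde S)$. Its cuts are the sets $B_\sigma\triangle Y$ with $Y\subseteq\tilde S$.

**Observation 5.5.** *The sets $S$ and $\tilde S$ contain the same terminals, and $\rho(Y\cap\tilde S)\le\rho(Y)+2\delta$ for all $Y\subseteq S$.*

*Proof.* Trimming removes no terminal. For the inequality, apply Lemma 2.1 to $Y\cap\tilde S$ and $Y\setminus\tilde S$. The weight between them is at most $\delta$, and $\rho(Y\setminus\tilde S)\ge0$. ∎

In particular, every child has a free terminal, namely the center of a piece. By (4), the number of free terminals drops by a factor of at least $K$ at each level. A box at depth $L$ thus has one free terminal. That terminal is a pivot, so the box has no children.

### 5.2 Answering a Query

Fix distinct terminals $s,t$. A *demand* $Q$ consists of one or both of the conditions "$s\in X$" and "$t\notin X$". For a box $\mathcal B$ in which the terminals of $Q$ are free, let $\mathrm{Est}(\mathcal B,Q)$ be the minimum of the following values over all patterns $\sigma$ of $\mathcal B$. It is $\infty$ if there are no such values.

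- **(a)** If $B_\sigma$ satisfies $Q$, take $f(B_\sigma)$.
- **(b)** Otherwise, consider every child $\mathcal B'$ of $\sigma$ in which the terminals of all conditions violated by $B_\sigma$ are free. Take $\mathrm{Est}(\mathcal B',Q')$, where $Q'$ consists of the conditions of $Q$ whose terminals are free in $\mathcal B'$.
- **(c)** If $Q$ has two conditions and $B_\sigma$ violates both, also consider all pieces $C\ni s$ and $C'\ni t$ of $\sigma$ with $w(C,C')\le\delta$. With $\mathcal B',\mathcal B''$ denoting their child boxes, take
$$\mathrm{Est}(\mathcal B',\{s\in X\})+\mathrm{Est}(\mathcal B'',\{t\notin X\})-f(B_\sigma)+2\delta.$$

The answer to the query is the estimate at the root, with both conditions.

**Claim 5.6.** *Some cut $X$ of $\mathcal B$ satisfies $Q$ and has $f(X)\le\mathrm{Est}(\mathcal B,Q)$.*

*Proof.* We use induction from the leaves. An infinite estimate and case (a) are immediate. In case (b), the cuts of the child are cuts of $\mathcal B$. They agree with $B_\sigma$ on the non-free terminals of the child, so they satisfy the omitted conditions.

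In case (c), induction gives cuts $B_\sigma\triangle Y$ and $B_\sigma\triangle Y'$ with $s\in Y\subseteq C$ and $t\in Y'\subseteq C'$. The cut $B_\sigma\triangle(Y\cup Y')$ satisfies $Q$, and Lemma 2.1 bounds its value. ∎

**Claim 5.7.** *Let $\mathcal B$ have depth $d$, and let $X$ be a cut of $\mathcal B$ that satisfies $Q$. If $f(X)+6\delta|Q|(L-d)\le\tau$, then*
$$\mathrm{Est}(\mathcal B,Q)\le f(X)+6\delta|Q|(L-d).$$

*Proof.* We use induction on $L-d$. Let $\sigma=X\cap R$ and $B=B_\sigma$. Since $f(B)\le f(X)\le\tau$, the set $\sigma$ is a pattern. If $B$ satisfies $Q$, then (a) suffices. This always happens at depth $L$, where the free terminal is a pivot. Assume from now on that $B$ violates $Q$.

Let $Y^+=X\setminus B\subseteq Z^+$ and $Y^-=B\setminus X\subseteq Z^-$. Both $X\cup B$ and $X\cap B$ have value at least $f(B)$. By submodularity, both have value at most $f(X)$, so $\rho(Y^\pm)\le\tau$. Also, $\gamma g(Y^\pm)\le2\alpha\gamma=\delta$. Thus P1 applies to $Y^+$ and $Y^-$.

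If $Q$ has a condition on $s$ that $B$ violates, then $s\in Y^+$, and we let $C^+$ be a piece containing $s$. Otherwise let $C^+=\emptyset$. Define $C^-$ in the same way for $t$. For each sign,
$$\rho(C^\pm)\le\rho(C^\pm\cup Y^\pm)+2\delta.\tag{5}$$
For an empty set this follows from $\rho\ge0$. For a piece it follows from P2 and $g(C^\pm\cup Y^\pm)\le g(C^\pm)+g(Y^\pm)$.

Let $X_1=X\cap(B\cup C^+)$ and $X_2=X_1\cup(B\setminus C^-)$. Submodularity gives
$$f(X_1)\le f(X)+\rho(C^+)-\rho(C^+\cup Y^+),$$
$$f(X_2)\le f(X_1)+\rho(C^-)-\rho(C^-\cup Y^-).$$
By (5), $f(X_2)\le f(X)+4\delta$. Moreover,
$$X_2\triangle B=(Y^+\cap C^+)\cup(Y^-\cap C^-).$$
Among the terminals of $Q$, this set contains exactly those whose conditions $B$ violates. So $X_2$ satisfies $Q$.

*Case 1: $C^+\cup C^-$ is a candidate.* By Observation 5.5, its child has a cut that satisfies $Q$ and has value at most $f(X)+6\delta$. Rule (b) and the induction hypothesis give the claim.

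*Case 2: both sets are pieces, and $w(C^+,C^-)\le\delta$.* Here $|Q|=2$. Apply Lemma 2.1 to $Y^+\cap C^+$ and $Y^-\cap C^-$, and then apply Observation 5.5 to each of them. We obtain cuts $X'\ni s$ and $X''\not\ni t$ in the children of $C^+$ and $C^-$, with
$$f(X')+f(X'')-f(B)\le f(X_2)+6\delta\le f(X)+10\delta.$$
Both cuts have value at least $f(B)$, so each has value at most $f(X)+10\delta$. The induction hypothesis therefore applies to each with one condition. Rule (c) gives a value of at most
$$f(X)+10\delta+12\delta(L-d-1)+2\delta=f(X)+12\delta(L-d).\qquad∎$$

Since $12\delta L=1$, Claims 5.6 and 5.7 at the root give the two guarantees of Lemma 5.1.

### 5.3 Running Time and Space Analysis

Fix a vertex $v$. By Step 5, the number of tight children of a box in which $v$ is free is at most
$$\Delta_{\mathrm{tight}}=2^{O(\alpha^4L^2)}\Gamma_1e^{16\alpha/\delta}\log n=2^{O(\alpha^4\log^{3/4}n)}.$$
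The corresponding number of loose children is at most
$$\Delta_{\mathrm{loose}}=\Pi\,\Gamma_1=2^{O(\alpha^2\log^{7/8}n)}.$$

The fixed cost never decreases along a branch. It never exceeds $\tau$, because every child has a base cut of its parent among its cuts. A loose step increases it by at least $1/(16\kappa)$. So a branch has at most $L$ steps, of which at most $16\alpha$ are loose. Summing over the possible orders of tight and loose steps, $v$ is free in at most
$$2^{L+1}\,\Delta_{\mathrm{tight}}^{L}\,\Delta_{\mathrm{loose}}^{16\alpha}=2^{O(\alpha^4\log^{7/8}n)}\tag{6}$$
boxes.

Processing a box takes time $\mathrm{poly}(r,\Pi,\Gamma_1)\,\mathrm{vol}(D)n^{o(1)}$. Together with (6), this gives the preprocessing bound.

For queries, we keep the values $f(B_\sigma)$ and the pairs of pieces that form candidates. For every pattern and every free terminal, we also keep the terminal's side of $B_\sigma$ and the list of children in which it is free. Every box has a free terminal, so (6) gives the space bound.

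A query visits only boxes in which $s$ or $t$ is free. With memoization, it evaluates at most three demands in each, and an evaluation takes time $\mathrm{poly}(\Pi,\Gamma_1,\log n)$. This gives the query bound. It remains to prove Claim 5.4.

### 5.4 Counting Tight Candidates: Proof of Claim 5.4

Let $\sigma_1,\dots,\sigma_q$ be distinct patterns, with base cuts $B_1,\dots,B_q$ and tight candidates $S_1,\dots,S_q$ that all contain $z$. We find one set $N$ with a light boundary that nearly contains half of these candidates. Their base cuts then have almost no boundary in the box away from $N$, which leaves few possibilities for their patterns.

**A Common Region.** Let $\xi=\gamma\delta/16$ and $x=16\alpha/\xi=O(\alpha^2L^2)$. Apply (3) to $S_1,\dots,S_q$ with $a=qe^{-x}/2$, and let $N=W_j$ be the resulting set. Since $0<j\le q/2$, we have
$$z\in N\subseteq\bigcup_iS_i\subseteq D\setminus R.$$
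The right-hand side of (3) is at most $q\xi/2$. Hence $g(N)\le q\xi/(2a)\le e^x$. Also, at least $q/2$ indices $i$ satisfy
$$w(S_i\cap N,S_i\setminus N)\le\xi.$$
Call these indices *good*.

**Observation 5.8.** *If $i$ is good, then each of the one or two pieces $C$ forming $S_i$ satisfies $g(C\setminus N)\le\delta/4$.*

*Proof.* One of the sets $C\cap N$ and $C\setminus N$ avoids the center of $C$. By P4, its $g$-value is at most $4\xi/\gamma=\delta/4$. So it suffices to show that $g(C\cap N)>\delta/4$.

Let $C$ be the piece containing $z$. The set $C\cap N$ contains a terminal and avoids the nonempty set $R$ of terminals. Since $U$ is linked, $g(C\cap N)\ge1$, and hence $g(C\setminus N)\le\delta/4$.

If there is a second piece $C'$, then $w(C,C')>\delta$. On the other hand,
$$w(C,C'\setminus N)\le w(C\cap N,C'\setminus N)+g(C\setminus N)\le\xi+\delta/4\le\delta/2.$$
Thus $g(C'\cap N)\ge w(C,C'\cap N)>\delta/2$. ∎

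**Observation 5.9.** *If $i$ is good, then the edges of $\partial B_i$ with an endpoint in $D$ and no endpoint in $N$ have total weight at most $1/8$.*

*Proof.* First consider those with no endpoint in $S_i$. Their capacities out of $B_i$ are counted in $\varphi(B_i\setminus S_i,S_i)$ but not in $\varphi(A,D)$. By tightness, their total weight is at most $\kappa\cdot\frac1{16\kappa}=\frac1{16}$.

Each remaining edge has an endpoint in $C\setminus N$, for a piece $C$ forming $S_i$. This piece lies on one side of $B_i$, so the edge belongs to $\partial(C\setminus N)$. By Observation 5.8, these edges have total weight at most $\delta/2\le1/24$. ∎

**Grouping the Pivots.** Renumber so that index 1 is good. For every good $i$, let
$$E_i=(B_i\triangle B_1)\setminus N\subseteq D.$$
Then $E_i\cap R=\sigma_i\triangle\sigma_1$. An edge of $\partial E_i$ with no endpoint in $N$ has an endpoint in $D$, and it belongs to $\partial B_i$ or $\partial B_1$. By Observation 5.9, such edges have total weight at most $1/4$.

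Start with the partition of $R$ into one group. While some $E_i$ with $i$ good splits a group, refine the partition by $E_i$. Suppose that this process uses $k$ sets and ends with $p$ groups. Then $p\ge k+1$.

The $k$ chosen sets divide $V\setminus N$ into cells, whose total $g$-value is at most $g(N)+2k\cdot\frac14$. Exactly $p$ cells meet $R$. Each of them avoids the terminal $z$, so each has $g$-value at least 1. Therefore
$$p\le g(N)+k/2\le g(N)+p/2,$$
which gives $p\le2e^x$.

For every good $i$, the set $\sigma_i\triangle\sigma_1$ is a union of groups. So $\sigma_i$ is determined by the intersection of $B_i$ with a fixed set of $p$ representatives, one from each group. Since $g(B_i)\le\alpha$, Lemma 2.5 gives
$$q/2\le(2e^x+1)^{O(\alpha^2)}=2^{O(\alpha^4L^2)}.$$
This proves Claim 5.4, and with it Lemma 5.1. ∎

## Appendix A. Hardness of the Exact Problem: Proof of Theorem 1.3

In the Orthogonal Vectors problem, we are given two lists of $N$ vectors in $\{0,1\}^d$. We must decide whether some vector $a$ of the first list and some vector $b$ of the second have $\langle a,b\rangle=0$. Under SETH, for $d=\lceil\log^2N\rceil$, no algorithm does so in time $O(N^{2-\eta})$ for any fixed $\eta>0$ [Wil05]. As in [AVY15, KT18], we let a flow value count the solutions. The additional task is to keep the graph balanced.

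We may assume that $N=2^h$ and that all vectors are nonzero. By decreasing $\beta$, we may assume that $\beta=1+1/k$ for an integer $k$. We describe a single-sink instance, whose reversal is a single-source instance. Write $|a|$ for the number of ones among $a_1,\dots,a_d$, and set $a_0=1$ for every $a$ in the first list. Let $c_j=2kNd(k+1)^j$.

**Construction.** Create a sink $o$ and a vertex for each vector.

1. For every $i\in\{0,\dots,d\}$, create a complete binary tree of depth $h$ with root $r_i$, whose leaves are indexed by the first list. Identify leaf $a$ with the vertex $a$ if $a_i=1$, and with $o$ otherwise. Between a node at depth $j$ and its parent, put capacity $\beta c_j$ upward and $c_j$ downward.
2. Join each vertex $b$ of the second list to every $r_i$ with $i\ge1$ and $b_i=1$, with capacity 1 in both directions. Join it to $r_0$ with capacity $|b|-1$ in both directions, if this number is positive.
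3. Join each vertex $a$ of the first list to $o$ with capacity $H$ in both directions, where $H$ exceeds the total capacity in items 1 and 2.

The capacities of opposite edges differ by a factor of at most $\beta$, so the graph is $\beta$-balanced. It has $O(Nd)$ edges, and its capacities are polynomially bounded integers.

**Analysis.** By item 3, a minimum $a$-$o$ cut contains no other vertex of the first list. This fixes the sides of all leaves. We claim that some minimum cut contains exactly those tree nodes that have the vertex $a$ below them.

Proceed upward, and consider a node at depth $j-1$ whose children are already placed in this way. If one child is inside, placing the node inside saves $(\beta-1)c_j=\beta c_{j-1}$ on its child edges. If both children are outside, placing it outside saves $2c_j\ge\beta c_{j-1}$. The loss on its other edges is at most $\beta c_{j-1}$. For a root, this holds because item 2 contributes at most $2Nd\le c_0$ to any cut. This proves the claim.

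Each of the $|a|+1$ trees containing the vertex $a$ now contributes $\sum_{j=1}^hc_j$. A vertex $b$, placed on its better side, contributes
$$\min\{|b|-1+\langle a,b\rangle,\ |b|-\langle a,b\rangle\}=|b|-\langle a,b\rangle-\mathbf 1[\langle a,b\rangle=0].$$
Hence
$$\lambda_G(a,o)=H+(|a|+1)\sum_{j=1}^hc_j+\sum_b|b|-\Bigl\langle a,\sum_bb\Bigr\rangle-\bigl|\{b:\langle a,b\rangle=0\}\bigr|.$$
All terms but the last can be computed for every $a$ in total time $O(Nd)$. An exact algorithm with running time $O(m^{2-\eta})$ would therefore refute SETH. ∎

## References

- **[AKT21]** A. Abboud, R. Krauthgamer, O. Trabelsi. Subcubic algorithms for Gomory–Hu tree in unweighted graphs. STOC 2021.
- **[ALPS23]** A. Abboud, J. Li, D. Panigrahi, T. Saranurak. All-pairs max-flow is no harder than single-pair max-flow: Gomory–Hu trees in almost-linear time. FOCS 2023.
- **[AVY15]** A. Abboud, V. Vassilevska Williams, H. Yu. Matching triangles and basing hardness on an extremely popular conjecture. STOC 2015.
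- **[BCK+23]** J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
- **[Ben95]** A. Benczúr. Counterexamples for directed and node capacitated cut-trees. SIAM J. Comput., 1995.
- **[CCPS21]** R. Cen, Y. Cheng, D. Panigrahi, K. Sun. Sparsification of directed graphs via cut balance. ICALP 2021.
- **[CLL13]** H. Y. Cheung, L. C. Lau, K. M. Leung. Graph connectivities, network coding, and expander graphs. SIAM J. Comput., 2013.
- **[CMT26]** J. Chuzhoy, R. Mosenzon, O. Trabelsi. Faster algorithms for global minimum vertex-cut in directed graphs. SODA 2026.
- **[EMPS16]** A. Ene, G. Miller, J. Pachocki, A. Sidford. Routing under balance. STOC 2016.
- **[FLSW26]** H. Fleischmann, J. Li, T. Saranurak, B. Wang. Directed global minimum cut in almost-linear time. arXiv:2610.10898, 2026.
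- **[GH61]** R. E. Gomory, T. C. Hu. Multi-terminal network flows. J. SIAM, 1961.
- **[IT18]** M. Ikeda, S. Tanigawa. Cut sparsifiers for balanced digraphs. WAOA 2018.
- **[KS96]** D. Karger, C. Stein. A new approach to the minimum cut problem. J. ACM, 1996.
- **[KT18]** R. Krauthgamer, O. Trabelsi. Conditional lower bounds for all-pairs max-flow. ACM Trans. Algorithms, 2018.
- **[LNSW12]** J. Łącki, Y. Nussbaum, P. Sankowski, C. Wulff-Nilsen. Single source – all sinks max flows in planar digraphs. FOCS 2012.
- **[LP20]** J. Li, D. Panigrahi. Deterministic min-cut in poly-logarithmic max-flows. FOCS 2020.
- **[LP21]** J. Li, D. Panigrahi. Approximate Gomory–Hu tree is faster than $n-1$ max-flows. STOC 2021.
- **[LR99]** T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. J. ACM, 1999.
- **[Mos25]** R. Mosenzon. Almost-optimal approximation algorithms for global minimum cut in directed graphs. arXiv preprint, 2025.
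- **[Qua25]** K. Quanrud. Approximating directed connectivity in almost-linear time. arXiv preprint, 2025.
- **[Sau72]** N. Sauer. On the density of families of sets. J. Combin. Theory Ser. A, 1972.
- **[ST83]** D. Sleator, R. Tarjan. A data structure for dynamic trees. J. Comput. Syst. Sci., 1983.
- **[Wil05]** R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. Theor. Comput. Sci., 2005.
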